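\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,lmodern,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\tL}{\widetilde{\mathcal{L}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Vi}{\mathcal{V}}
\newcommand{\Rp}{\mathcal{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\der}{\,\mathrm{d}}
\DeclareMathOperator{\kur}{kur}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Genuine Bistability for Driven-Dissipative XXZ Spin Lattices}
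\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lattices of coherently driven two-level atoms with local losses are
\textit{bistable} in the mean-field approximation. It has long been debated
whether this can survive on a finite-dimensional lattice, or whether the
bistable region always collapses to a first-order line. We prove that it
survives for the XXZ model with spontaneous emission and dephasing. On a
nonempty open set of parameters, this model has two distinct translation
invariant stationary states. The result holds for nearest neighbour couplings
on $\Z^d$ with $d$ large, and in every dimension $d\geq2$ for couplings which
are constant on a large finite box. The proof combines exponential estimates
for quantum trajectories with a Poisson equation for the interface between the
two phases.
\end{abstract}

\section{Introduction}

Driven-dissipative spin lattices describe two-level atoms which are excited by
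a laser, interact in pairs, and decay independently. They are the standard
models for Rydberg gases and for arrays of strongly nonlinear cavities (see
\cite{FKMS} for a review). In the mean-field approximation they have two stable
stationary states, of low and high density, on an open set of parameters
\cite{LHC,Mar}. Hysteresis between two such states has been observed in Rydberg
vapours \cite{Carr}.

The status of this prediction is a well-known open question. In equilibrium, a
large droplet of the favoured phase eventually appears and invades the other
phase, so that coexistence requires a symmetry or a tuned parameter.
Variational, field-theoretic and numerical studies indicate that the same
happens in driven spin lattices: the bistable region is replaced by a
first-order line or by a crossover \cite{Wei,MG,KWO,Let}. On the other hand,
Landa, Schir\'o and Misguich \cite{LSM} found, within a truncated expansion in
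the inverse coordination number, that bistability persists for $d\geq2$. Kazemi
and Weimer \cite{KW} speak of \textit{genuine} bistability when both states have
an infinite lifetime. Their variational method gives it only at a single point
for the dissipative Ising model. They obtain an extended region for a different
model, whose chiral three-body jump operators implement Toom's rule \cite{Toom}.
These works rely on approximations or on simulations. To our knowledge, more
than one stationary state has not been established for the driven Ising, XY or
XXZ model with finite range couplings and independent decay.

In this article we prove that genuine bistability does occur in the XXZ model
with decay and dephasing. Let $n_x$ be the number of excitations at the site
$x$. We find an open set of parameters, two product states $\omega^\pm$ and two
numbers $\varrho_\pm$ such that, in infinite volume,
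\[
\omega^-_t(n_x)\leq\varrho_-<\varrho_+\leq\omega^+_t(n_x)
\qquad\text{for all large }t .
\]
The jump operators act on single sites, the couplings have all the symmetries of
the lattice, and no symmetry exchanges the two phases. The coordination number
has to be large, but it is finite. Our open set is small, and lies at strong
dephasing near the mean-field critical point. We make no claim about the rest of
the mean-field bistable region.

The mechanism is that each phase invades the other across planar interfaces of a
suitable orientation. A droplet of either phase is then contained in a strip
which shrinks. The role of such anisotropic interface velocities was explained
for Toom's rule by Bennett and Grinstein \cite{BG}. They were also found
numerically in the quadratic contact process \cite{LGE}, and they underlie the
squeezing codes of Lake and Ro \cite{LaRo}. Our main observation is that they
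arise in the XXZ model without being designed. In presence of both Ising and
exchange couplings, the parameter at which an interface stands still depends on
the \textit{kurtosis} of the couplings projected on its normal. The second
ingredient is an exponential estimate for quantum trajectories, uniform over all
initial states, which transfers this property to the quantum system.
\bigskip

Section 2 introduces the model and its quantum trajectories. In Section 3 we
study the fronts of a classical rate equation. Section 4 shows that the
trajectories follow this equation up to rare faults. The Bistability Theorem is
proved in Section 5, and Section 6 applies it to boxes and to nearest
neighbours.

\section{Driven-Dissipative Spin Lattices}

\subsection{The model}

Let $\N=-\N$ be a finite subset of $\Z^d\setminus\{0\}$, of cardinality $z$. We
set $P(x,y)=1/z$ if $y-x\in\N$ and $P(x,y)=0$ otherwise. For a family $(A_x)$ of
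numbers or operators, we write $(PA)_x=\sum_yP(x,y)A_y$.

Each site carries a spin $\mathbb C^2$, with $s_x=|0\rangle\langle1|$ and
$n_x=s_x^*s_x$. The Hamiltonian is
\[
H=\sum_x\Big(\Omega(s_x+s_x^*)+\Delta n_x-\frac V2\,n_x(Pn)_x+g\,s_x^*(Ps)_x\Big),
\]
and observables evolve with the Lindblad operator
\begin{align*}
\Lin(A)=\ii[H,A]&+\sum_x\Big(s_x^*As_x-\frac12\{n_x,A\}\Big)\\
&+\kappa\sum_x\Big(n_xAn_x+(1-n_x)A(1-n_x)-A\Big).
\end{align*}
The parameters are $(\Omega,\Delta,V,g,\kappa)\in\R^4\times(0,\infty)$. By the
Lieb-Robinson bound of \cite{NVZ}, the evolutions on finite tori converge in
norm on local observables. The limit is a strongly continuous semigroup
$e^{t\Lin}$ of unital completely positive maps of the quasi-local algebra. We
write $\omega_t=\omega\circ e^{t\Lin}$, and we call $\omega$ stationary if
$\omega_t=\omega$ for all $t$.

\begin{defi}
A \textit{kernel} is an even, Lipschitz, compactly supported probability density
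$J$ on $\R$ with $J(0)>0$. Its kurtosis is $\kur(J)=\mu_4/\mu_2^2$, where
$\mu_k=\int t^kJ(t)\der t$.
\end{defi}

We consider a sequence of sets $\N$ with $z\to\infty$. The dimension may vary
along the sequence, and ``$z$ large'' means far enough in it. We make one
assumption.
\begin{itemize}
\item $(H)$ There are kernels $J_-,J_+$ with $\kur(J_-)<\kur(J_+)$, an integer
$B$, and for each $\N$ two linear forms $\pi_\pm$ on $\R^d$, such that
$|\pi_\pm|\leq B$ on $\N$ and the image by $\pi_\pm$ of the uniform law on $\N$
converges weakly to $J_\pm(t)\der t$.
\end{itemize}

\subsection{Quantum trajectories}

Until the proof of Theorem \ref{main}, the quantum system lives on a large
torus. No constant depends on its size.

Dephasing amounts to measuring each $n_x$ at rate $\kappa$. To keep the last
outcome, we add at each site a register $\mathbb C^2$, with
$\xi_x=|1\rangle\langle1|$. We denote by $\tL$ the operator obtained from $\Lin$
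by replacing the last sum with
\[
\kappa\sum_x\Big(\sum_{i,j\in\{0,1\}}K_{x,ij}^*AK_{x,ij}-A\Big),\qquad
K_{x,ij}=|i\rangle\langle i|_{\rm spin}\otimes|i\rangle\langle j|_{\rm register}.
\]
On spin observables, $\tL$ coincides with $\Lin$. Moreover $\tL$ commutes with
the non-selective measurement of the registers, so that reading them does not
disturb the evolution.

Given $\tau>0$, we read all the registers at the times $k\tau$, $k\geq0$. The
outcomes $\xi^k_x\in\{0,1\}$ form a classical process, called the
\textit{record}. It is not Markovian. However, given the readings up to time
$k\tau$, the system is in some state, and the later readings have the law of the
record started from that state.

\section{Fronts of the Rate Equation}\label{sfront}

This section is deterministic. For $a,\delta_0>0$ and $m\in\R$ we put
\[
\chi(m)=\frac1{1+\ii(\delta_0-m)},\qquad f=a\re\chi,\qquad h=\im\chi .
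\]
Given a kernel $J$, $\varepsilon>0$ and $\beta\in\R$, we define for a function
$m$ on $\R$
\[
G_J(m)=f(m)\big(1+\varepsilon(J*h(m)-\beta)\big),\qquad \T_J(m)=J*G_J(m).
\]
For functions on the lattice, $G_P$ and $\T_P$ are defined with $P$ in place of
the convolution by $J$. We shall see in Section \ref{sexp} that the rescaled
local density approximately solves $\partial_tm=-m+\T_P(m)$.

We choose $a$ and $\delta_0$ in terms of a small $r>0$. Let
$\delta_0^2=3(1+r^2)$ and
$a=\frac{2\delta_0}3\big(1+\frac{\delta_0^2}9\big)+br^3$. For
$m=\frac{2\delta_0}3+rY$ one has
\begin{equation}\label{cubic}
m-f(m)=r^3\,\frac{Y^3-Y-b}{1+(\delta_0-m)^2}.
\end{equation}
If $|b|<2/(3\sqrt3)$, then $f$ has exactly three fixed points $m_-<m_0<m_+$, and
$f'(m_\pm)<1$. The integral $\int_{m_-}^{m_+}(m-f(m))\der m$ has opposite signs
at the two ends of this range of $b$. We fix $b=b(r)$ such that it vanishes.
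Then $b\to0$ as $r\to0$, because the integral of $Y^3-Y-b$ between its extreme
roots vanishes only for $b=0$. Therefore $a\to8/(3\sqrt3)$, $m_\pm\to2/\sqrt3$
and $m_+-m_-\sim2r$. On $[m_-,m_+]$ we have $f'=1+O(r^2)$, and we set
\[
\W(u)=\int_{m_-}^u\big(f^{-1}(v)-v\big)\der v .
\]
This function is positive on $(m_-,m_+)$. It vanishes at $m_+$, since
$\int(m-f)f'=\int(m-f)=0$ over $[m_-,m_+]$. By \eqref{cubic},
\begin{equation}\label{well}
\W\Big(\frac{2\delta_0}3+rY\Big)=r^4\Big(\frac3{16}(1-Y^2)^2+o(1)\Big)
\qquad\text{uniformly.}
\end{equation}

We use the following existence theorem for optimal profiles.

\begin{thm}[\cite{AB}]\label{ab}
Let $J\geq0$ be even and integrable on $\R$, with a finite first moment. Let
$\W\geq0$ be continuous, vanish exactly at $m_-$ and $m_+$, and tend to infinity
at infinity. Among the functions $U:\R\to[m_-,m_+]$ with limits $m_\pm$ at
$\pm\infty$, the functional
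\[
\frac14\iint J(x-y)\big(U(x)-U(y)\big)^2\der x\der y+\int\W(U)\der x
\]
has a nondecreasing minimizer.
\end{thm}

The first lemma provides a standing front for $\varepsilon=0$, and solves the
associated Poisson equation. We denote by $\mathcal C$ the Banach space of real
continuous functions on $\R$ with finite limits at $\pm\infty$.

\begin{lem}\label{poisson}
For every kernel $J$ there is $M\in C^1(\R)$ such that $M'>0$,
$M(\pm\infty)=m_\pm$ and $M=J*f(M)$. Moreover, if
\[
\beta_J=\frac{\int f(M)\,M'\,\big(J*h(M)\big)\der x}{\int_{m_-}^{m_+}f(m)\der m},
\]
then there is $\varphi\in\mathcal C$ such that
\begin{equation}\label{poi}
\varphi-J*\big(f'(M)\varphi\big)=J*\Big(f(M)\big(J*h(M)-\beta_J\big)\Big).
\end{equation}
\end{lem}

\begin{proof}
Extend $\W$ to a $C^1$ function as in Theorem \ref{ab}, and let $U$ be the
minimizer. Truncating a function to $[m_-,m_+]$ does not increase the
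functional. Hence $U$ satisfies the unconstrained Euler-Lagrange equation
$J*U=U+\W'(U)=f^{-1}(U)$ almost everywhere. Set $M=J*U$. It is $C^1$ and
nondecreasing, and we may assume that $U=f(M)$ everywhere.

Let $\K\varphi=J*(f'(M)\varphi)$. Since $J>0$ near $0$, a nonnegative continuous
solution of $\varphi=\K\varphi$ which vanishes at one point vanishes
identically. In particular $M'=\K M'$ is positive.

As $0<f'(m_\pm)<1$, we can write $f'(M)$ as a compactly supported continuous
function plus a function of supremum norm less than one. Thus $\K$ is the sum of
a compact operator and a strict contraction of $\mathcal C$, and $1-\K$ is
Fredholm of index zero. From $f'(M)(J*U')=U'$ we get
\begin{equation}\label{inv}
\int U'\,\K\varphi=\int U'\varphi .
\end{equation}
If $\varphi=\K\varphi$, then $|\varphi|\leq\K|\varphi|$, and \eqref{inv} forces
equality. So $\varphi(0)=0$ implies $\varphi=0$, and $\mathrm{Ker}(1-\K)$ has
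dimension at most one. By \eqref{inv}, the range of $1-\K$ is therefore exactly
$\{q:\int U'q=0\}$. Since $J*U'=M'$, the definition of $\beta_J$ says that the
right side of \eqref{poi} belongs to this range.
\end{proof}

The next lemma is the origin of bistability.

\begin{lem}\label{kurt}
There are a constant $c_0>0$ and a function $\beta_*(r)$, both independent of
$J$, such that for every kernel $J$,
\[
\beta_J=\beta_*(r)+\big(c_0\kur(J)+o(1)\big)r^8\qquad\text{as }r\to0 .
\]
\end{lem}

\begin{proof}
Let $U=f(M)$ and $\bar J(t)=\int_t^\infty J$. On $\{x<y\}$, consider the finite
measure $\der\nu=\bar J(y-x)U'(x)U'(y)\der x\der y$. For a $C^1$ function $\phi$,
\[
(J*\phi-\phi)(x)=\int_0^\infty\bar J(t)\big(\phi'(x+t)-\phi'(x-t)\big)\der t .
\]
Hence, if $\zeta_1,\zeta_2$ are bounded and $\phi'=\zeta_2U'$,
\begin{equation}\label{anti}
\int\zeta_1U'\,(J*\phi-\phi)
=\int\big(\zeta_1(x)\zeta_2(y)-\zeta_1(y)\zeta_2(x)\big)\der\nu .
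\end{equation}

Put $\delta=\delta_0-m$ and $\theta=-\log\delta$. A direct computation gives
\[
\frac f{f'}=\frac{1+\delta^2}{2\delta}=\cosh\theta,\qquad
\frac{h'}{f'}=\frac{1-\delta^2}{2a\delta}=\frac{\sinh\theta}a .
\]
Let $\Theta(x,y)=\theta(M(y))-\theta(M(x))$. Applying \eqref{anti} with
$\zeta_1=\cosh\theta(M)$ and $\phi=h(M)$, we get
\[
\beta_J\int_{m_-}^{m_+}f=\int_{m_-}^{m_+}fh+\frac1a\int\sinh\Theta\der\nu .
\]
Applying it with $\zeta_1=\theta(M)$ and $\phi=U$, we get
$\int\Theta\der\nu=\int_{m_-}^{m_+}\theta\,(f-m)f'\der m$, which does not depend
on $J$. Besides,
$\sinh\Theta-\Theta=\big(\frac{\sqrt3}2+o(1)\big)(U(y)-U(x))^3$ uniformly. Thus,
for some $\beta_*(r)$ and $c>0$ independent of $J$,
\begin{equation}\label{third}
\beta_J=\beta_*(r)+\frac{c+o(1)}r\int\big(U(y)-U(x)\big)^3\der\nu .
\end{equation}

We now show that $U$ varies slowly. The function $q=J*U-U=M-f(M)$ satisfies
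$q=O(r^3)$ and $q'=O(r^2)U'$. The Fourier transform $\hat J(k)$ and its
derivative are $O(1/|k|)$, and $1-\hat J$ vanishes only at $0$, to order two.
So $k^2\hat J^3/(1-\hat J)$ belongs to $H^1(\R)$, and it is the Fourier
transform of some $\Psi\in L^1$. For $\tilde U=J*J*J*U$ this gives
$\tilde U''=\Psi*q=O(r^3)$. The oscillation of $\tilde U$ is $O(r)$, so
$\tilde U'=O(r^2)$ by Landau's inequality. Since $\tilde U-U=q+J*q+J*J*q$, we
also have $\|\tilde U'-U'\|_\infty=O(r^2)\|U'\|_\infty$. It follows that
\[
U'=O(r^2),\qquad U'(y)-U'(x)=O(r^3)\quad\text{for bounded }y-x .
\]

Next, \eqref{anti} with $\zeta_1=\mathbf 1_{(-\infty,x_0)}$ and $\phi=U$ reads
\[
\W(U(x_0))=\nu(x<x_0<y)=\frac{\mu_2}4\,U'(x_0)^2+O(r^5),
\]
because $\int_0^\infty t\bar J=\mu_2/4$. Using
$\int_0^\infty t^3\bar J=\mu_4/8$, we obtain
\[
\int\big(U(y)-U(x)\big)^3\der\nu
=\int U'\Big(\frac{\mu_4}8\,U'^4+O(r^9)\Big)\der x
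=2\kur(J)\int_{m_-}^{m_+}\W^2+O(r^{10}).
\]
By \eqref{well}, the last integral is equivalent to a positive multiple of
$r^9$. We conclude with \eqref{third}.
\end{proof}

We now fix $r$ so small that the kernels of $(H)$ satisfy
$\beta_{J_-}<\beta_{J_+}$, and that
\[
\delta_0<1.75,\qquad a<1.55,\qquad1.1<m_-<m_+<1.2 .
\]
We also fix $\beta\in(\beta_{J_-},\beta_{J_+})$ and $I=[0.8,\,1.7]$. On $I$ we
have $0<\delta_0-m<1$, so that $f$ and $h$ are increasing. For small
$\varepsilon$, the maps $\T_J$ and $\T_P$ therefore preserve the order between
$I$-valued functions.

\begin{prop}\label{barrier}
There is $c_1>0$ such that the following holds for all small $\varepsilon$, with
$\eta=c_1\varepsilon$. There exist numbers $c_\pm=m_\pm+O(\varepsilon)$ and
continuous nondecreasing functions $\psi_\pm:\R\to I$, locally constant outside
a bounded interval, such that $\psi_-$ goes from $c_-$ to $1.7$, $\psi_+$ goes
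from $0.8$ to $c_+$, and
\[
\T_{J_-}(\psi_-)\leq\psi_--4\eta,\qquad\T_{J_+}(\psi_+)\geq\psi_++4\eta .
\]
\end{prop}

\begin{proof}
Take $J=J_-$ and $\psi=M+\varepsilon\varphi$. By \eqref{poi},
\[
\T_J(\psi)=\psi+\varepsilon(\beta_J-\beta)M+O(\varepsilon^2)
\]
uniformly on $\R$. Hence $\T_J(\psi)\leq\psi-6\eta$ for a suitable $c_1$. Since
$\T_J$ preserves order and commutes with translations, the inequality remains
true for $\inf_{t\geq0}\psi(\cdot+t)$. This function is continuous and
nondecreasing, with limits $m_\pm+O(\varepsilon)$. Truncating it very close to
its limits makes it constant near $\pm\infty$, and leaves a margin $5\eta$.

Let $c'$ be the value near $+\infty$, so that $\T_J(c')\leq c'-5\eta$. For
constant $m$, the function $m-\T_J(m)$ is within $O(\varepsilon)$ of $m-f(m)$ in
$C^1(I)$. The latter has a positive derivative at $m_+$ and is positive beyond.
So $\T_J(m)\leq m-5\eta$ for all constants $m\in[c',1.7]$. We can then add, far
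to the right, a ramp from $c'$ to $1.7$. If its slope is small enough, a margin
$4\eta$ remains. This defines $\psi_-$.

For $\psi_+$ we take $J=J_+$, for which $\beta_J>\beta$. We use
$\sup_{t\geq0}\psi(\cdot-t)$ and put the ramp on the left.
\end{proof}

\section{Exponential Estimates for the Trajectories}\label{sexp}

We start with three general lemmas, in which each site may carry any finite
dimensional space. Let $H_2=\sum_{\{x,y\}}H_{xy}$ be a two-body Hamiltonian with
$\|H_{xy}\|\leq\bar vP(x,y)$. For our model, any $\bar v\geq|V|+|g|$ is
suitable.

A \textit{circuit of duration at most $T$} is a finite composition of maps of
two kinds: tensor products of one-site unital completely positive maps, and maps
$A\mapsto e^{\ii tH_2}Ae^{-\ii tH_2}$, whose times $t\geq0$ add up to at most
$T$. By Trotter's formula, $e^{t\tL}$ is a limit of circuits of duration $t$. We
put $\rho=e^{-30\bar vT}$.

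Let $\mathsf T_y$ be the normalized partial trace over the site $y$, seen as a
map of the full algebra into itself. We set
\[
\partial_y=1-\mathsf T_y,\qquad\partial_Z=\prod_{y\in Z}\partial_y,\qquad
\ell_y(A)=\|\partial_yA\|,
\]
and we denote by $\|\ell(A)\|_p$ the $\ell^p$ norm of $(\ell_y(A))_y$. Up to a
constant factor, $\|\ell(A)\|_\infty$ is the quantum Lipschitz constant of
\cite{DMTL}.

Given a circuit $\Phi$, we dilate each one-site map to a unitary with a fresh
ancilla, and we regard this ancilla as a part of the site. Then
$\Phi(A)=\Vi^*\hat A\Vi$. Here $\Vi$ is the isometry which puts the ancillas of
each site $y$ in a unit vector $o_y$, and $\hat A$ is obtained from $A\otimes1$
by conjugations with one-site unitaries and with the operators $e^{\ii tH_2}$.
The first lemma is a higher order variant of the Lieb-Robinson argument
\cite{LiRo}.

\begin{lem}\label{lr}
For a circuit of duration at most $T$ and $p\in\{1,2,\infty\}$,
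\[
\|\ell(\hat A)\|_p\leq\rho^{-1}\|\ell(A)\|_p,\qquad
\sum_{Z\neq\emptyset}\rho^{|Z|}\|\partial_Z\hat A\|
\leq\sum_{Z\neq\emptyset}\|\partial_ZA\| .
\]
\end{lem}

\begin{proof}
Conjugations with one-site unitaries commute with $\partial_Z$. So it is enough
to study $A_t=e^{t\D}A$, where $\D=\sum\D_{xy}$ and
$\D_{xy}=\ii[H_{xy},\cdot\,]$. Put $a_Z=\|\partial_ZA_t\|$. We have
\[
\frac{\mathrm d}{\mathrm dt}\partial_ZA_t=\D\,\partial_ZA_t
+\sum_{\{x,y\}\cap Z\neq\emptyset}
\big(\partial_Z\D_{xy}A_t-\D_{xy}\partial_ZA_t\big).
\]
The map $\D_{xy}$ commutes with $\partial_w$ for $w\notin\{x,y\}$, and
$\D_{xy}=\D_{xy}(\partial_y+\mathsf T_y\partial_x)$. With
$Z'=Z\setminus\{x,y\}$, the term indexed by $\{x,y\}$ thus has norm at most
$\bar vP(x,y)(8a_{Z'\cup\{x\}}+8a_{Z'\cup\{y\}}+2a_Z)$. Since $e^{t\D}$ is
isometric, the Lipschitz function $a_Z$ satisfies, almost everywhere,
\[
a_Z'\leq10\bar v|Z|a_Z
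+8\bar v\sum_{y\in Z}\sum_xP(y,x)\,a_{(Z\setminus\{y\})\cup\{x\}} .
\]
The case $|Z|=1$ gives the first claim, because $P$ is a contraction of
$\ell^p$. Given $Z''$, $x$ and $y$, at most two sets $Z\ni y$ satisfy
$(Z\setminus\{y\})\cup\{x\}=Z''$. This requires $x\in Z''$, and then
$|Z|\geq|Z''|$. Hence, for $0<\lambda\leq1$,
\[
\sum_{Z\neq\emptyset}\lambda^{|Z|}a_Z'
\leq26\bar v\sum_{Z\neq\emptyset}|Z|\lambda^{|Z|}a_Z .
\]
So $\sum_{Z\neq\emptyset}(\lambda e^{-30\bar vt})^{|Z|}a_Z$ is nonincreasing in
$t$, and the second claim follows.
\end{proof}

The inequalities of the next two lemmas pass to limits of circuits of duration
at most $T$.

\begin{lem}\label{mult}
For a circuit $\Phi$ of duration at most $T$, one has
$\|\ell(\Phi(A))\|_1\leq2\rho^{-1}\|\ell(A)\|_1$. Moreover, both
$\Phi(A'A)-\Phi(A')\Phi(A)$ and $\Phi(AA')-\Phi(A)\Phi(A')$ have norm at most
$2\rho^{-1}\|A'\|\,\|\ell(A)\|_2$.
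\end{lem}

\begin{proof}
The operator $\Vi^*(\mathsf T_y\hat A)\Vi$ acts trivially at $y$. Hence
$\ell_y(\Phi(A))\leq2\ell_y(\hat A)$, and the first claim follows.

Let $p_y$ be the projection on $o_y$, let $q_y=1-p_y$, and let
$\Pi_y(X)=\langle o_y|X|o_y\rangle\otimes1$. We order the sites and write
\begin{equation}\label{mart}
\hat A-\Phi(A)\otimes1=\sum_yX_y,\qquad
X_y=\Big(\prod_{w<y}\Pi_w\Big)(1-\Pi_y)\hat A .
\end{equation}
Since $\Pi_y\mathsf T_y=\mathsf T_y$, we have $\|X_y\|\leq2\ell_y(\hat A)$. In
addition $p_yX_yp_y=0$, and $X_y$ commutes with $p_w$ for $w<y$. So the range of
$X_y\Vi$ lies in that of $q_y\prod_{w<y}p_w$, and these ranges are mutually
orthogonal. As
\[
\Phi(A'A)-\Phi(A')\Phi(A)=\Vi^*\hat{A'}\sum_yX_y\Vi,
\]
Lemma \ref{lr} gives the bound. The other order is obtained by taking adjoints.
\end{proof}

The third lemma bounds a moment generating function. Its proof uses a
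conjugation of Combes-Thomas type \cite{CT}. Related bounds, for Hamiltonian
evolutions of product states, are due to Kuwahara \cite{Kuw}.

\begin{lem}\label{conc}
Let $K,\theta>0$. There is $\lambda>0$, depending only on $K$, $\theta$ and
$\bar vT$, with the following property. Let $n>0$, and let $O=O^*$ satisfy
$\|\ell(O)\|_\infty\leq K$ and $\sum_{Z\neq\emptyset}\|\partial_ZO\|\leq Kn$.
Then, for every circuit $\Phi$ of duration at most $T$,
\[
\|\Phi(e^{2\lambda O})\|\leq\exp\big(2\lambda(\|\Phi(O)\|+\theta n)\big).
\]
\end{lem}

\begin{proof}
We use \eqref{mart} with $A=O$. Since $p_yX_yp_y=0$, we have
$X_y\leq2\ell_y(\hat O)\big(\mu^{-1}+(\mu+1)q_y\big)$ for every $\mu>0$. Choose
$\mu=4K/(\rho\theta)$, and put $Q=\sum_yq_y$ and $w=2K(\mu+1)/\rho$. Lemma
\ref{lr} gives
\begin{equation}\label{number}
\hat O\leq\|\Phi(O)\|+\theta n/2+wQ .
\end{equation}
For $s\geq0$, the map $C_y(X)=e^{sq_y}Xe^{-sq_y}-X$ satisfies
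$C_y=C_y\partial_y$ and $\|C_y\|\leq2(e^s-1)$. We expand $\prod_y(1+C_y)$ and
apply Lemma \ref{lr} again. If $2(e^s-1)\leq\rho$, we get
\[
\|e^{sQ}\hat Oe^{-sQ}-\hat O\|
\leq\sum_{Z\neq\emptyset}\big(2(e^s-1)\big)^{|Z|}\|\partial_Z\hat O\|
\leq2(e^s-1)\rho^{-1}Kn .
\]
Choose $\lambda$ so small that this bound applies, and is at most $\theta n/2$,
for all $s\leq w\lambda$.

Let $\phi$ be a unit vector, and for $0\leq t\leq\lambda$ let
$\phi_t=e^{w(\lambda-t)Q}e^{t\hat O}\Vi\phi$. Then $\|\phi_0\|=1$, because
$Q\Vi=0$. With $s=w(\lambda-t)$, we have
$\phi_t'=(e^{sQ}\hat Oe^{-sQ}-wQ)\phi_t$. By \eqref{number},
\[
\frac{\mathrm d}{\mathrm dt}\|\phi_t\|^2
\leq2\big(\|\Phi(O)\|+\theta n\big)\|\phi_t\|^2 .
\]
Since $\|\phi_\lambda\|^2=\langle\phi,\Phi(e^{2\lambda O})\phi\rangle$, the
lemma is proved.
\end{proof}

We return to the XXZ model, with the constants of Section \ref{sfront}. Put
$\tau=\varepsilon^2$, $\alpha=\varepsilon^4$ and
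$F=\sqrt{a(1-\varepsilon\beta)}$. For a large $\gamma$, we consider the
parameters
\begin{equation}\label{param}
\Omega=F\sqrt{\frac{\alpha\gamma}2},\qquad\Delta=\gamma\delta_0,\qquad
V=\frac\gamma\alpha,\qquad g=\frac{\gamma\varepsilon}2,\qquad
\kappa=\gamma-\frac12 .
\end{equation}
We rescale the densities by $u_x=n_x/\alpha$ and $\bar u_x=\xi_x/\alpha$.

Let $u^-=1$ and $u^+=1.5$. Let $\omega^\pm$ be the product state in which, at
each site, spin and register are both $|1\rangle$ with probability
$\alpha u^\pm$, and both $|0\rangle$ otherwise. We write $X(t)$, or $[X](t)$,
for the operator $\Rp e^{t\tL}X$. The map $\Rp$ is either the identity (the
\textit{arbitrary case}), or $A\mapsto\omega^\pm(A)1$ (the \textit{prepared
case}). In both cases $\Rp e^{t\tL}$ is a limit of circuits of duration $t$.

The following proposition is a rigorous version of the usual elimination of
coherences (see \cite{LG}). The estimates are in operator norm, so that they
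hold for all initial states.

\begin{prop}\label{rate}
For every small $\varepsilon$, there are $\gamma$, an integer $N_0\geq1$ and an
open neighbourhood $\mathcal U$ of the point \eqref{param} such that the
following holds for $z$ large and all parameters in $\mathcal U$. Let $k=N_0$ in
the arbitrary case, and $0\leq k\leq N_0$ in the prepared case. Then for all $x$
and all $t\in[k\tau,(k+1)\tau]$,
\begin{gather}
\big\|\bar u_x((k+1)\tau)-(1-\tau)\bar u_x(k\tau)
-\tau[G_P(P\bar u)_x](k\tau)\big\|\leq\eta\tau/4,\label{ra}\\
\|\bar u_x(k\tau)-1.25\|\leq0.4,\label{rb}\\
\|\bar u_x(k\tau)-u_x(t)\|\leq\varepsilon.\label{rc}
\end{gather}
\end{prop}

\begin{proof}
We first work at the point \eqref{param}. The constants $C$, and those in
$O(\cdot)$, do not depend on $\varepsilon$, $\gamma$ or $z$. The symbol $o(1)$
refers to $z\to\infty$, with $\varepsilon$ and $\gamma$ fixed and $t$ bounded.
The norm of a family of operators is the maximum over the sites.

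\textit{Equations of motion.} Put
\[
m=Pu,\quad\delta=\delta_0-m,\quad\sigma=\ii\sqrt{2\gamma/\alpha}\;s,\quad
E=F-\frac{\ii\varepsilon}2P\sigma,\quad D=(\xi-n)^2 .
\]
Note that $\Omega+gPs=\sqrt{\alpha\gamma/2}\,E$ and $D=\xi+(1-2\xi)n$. A direct
computation gives, site by site,
\begin{gather*}
\tL\sigma=-\gamma\big((1+\ii\delta)\sigma-(1-2\alpha u)E\big),\qquad
\tL u=-u+\re(E^*\sigma),\\
\tL D=-\kappa D+\alpha(1-2\xi)\tL u .
\end{gather*}
The operators $m_x$, $E_x$, $\chi(m_x)$ and $(P\chi(m))_x$ satisfy
$\|\ell(\cdot)\|_2=o(1)$. By Lemma \ref{mult}, they factor out of products up to
$o(1)$. Hence the time dependent operators satisfy
\begin{gather*}
\sigma'(t)=-\gamma\big((1+\ii\delta(t))\sigma(t)-(1-2\alpha u(t))E(t)\big)+o(1),\\
u'(t)=-u(t)+\re\big(E(t)^*\sigma(t)\big)+o(1),\\
\|D'(t)+\kappa D(t)\|\leq1+\sqrt{2\gamma}\,\|E(t)\|+o(1).
\end{gather*}

\textit{A priori bounds.} The operator $\delta_x(t)$ is self-adjoint, and
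$\|1-2\alpha u(t)\|\leq1$. By Gronwall's lemma,
$\|\sigma(t)\|\leq e^{-\gamma t/2}\|\sigma(0)\|+C$. We have
$\|\sigma(0)\|\leq\sqrt{2\gamma/\alpha}$. So, for $\gamma$ large, $\sigma(t)$
and $E(t)$ are $O(1)$ when $t\geq1$. For these times, the other two equations
give $\|u(t)\|\leq e^{1-t}/\alpha+C$ and
$\|D(t)\|\leq e^{-\kappa(t-1)}+C\gamma^{-1/2}$. We fix
$\gamma\geq\varepsilon^{-4}$ large enough, and we put $t_0=2+\log(1/\alpha)$.
Then
\begin{equation}\label{apriori}
\|\sigma(t)\|+\|E(t)\|+\|u(t)\|+\|u'(t)\|\leq C,\qquad\|D(t)\|\leq\alpha^2
\qquad(t\geq t_0).
\end{equation}
In the prepared case $\sigma(0)=D(0)=0$ and $u(0)=u^\pm$, so that
\eqref{apriori} holds with $t_0=0$.

\textit{Elimination of $\sigma$.} For $t\geq t_0$, define
\[
E^\circ(t)=F\Big(1-\frac{\ii\varepsilon}2P\chi(m(t))\Big),\qquad
\sigma^\circ(t)=\chi(m(t))E^\circ(t),\qquad
\Gamma(t)=\re\big(E^\circ(t)^*\sigma^\circ(t)\big).
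\]
By \eqref{apriori} and the resolvent identity, their derivatives are $O(1)$. We
have
$(1+\ii\delta(t))\sigma^\circ=F-\frac{\ii\varepsilon}2P\sigma^\circ+O(\varepsilon^2)$.
Thus $\zeta(t)=\sigma(t)-\sigma^\circ(t)$ satisfies
\[
\zeta'=-\gamma\Big((1+\ii\delta(t))\zeta+\frac{\ii\varepsilon}2P\zeta
+O(\varepsilon^2)\Big).
\]
It follows that $\|\zeta(t)\|\leq C(\varepsilon^2+e^{-\gamma(t-t_0)/2})$, and
then that
\begin{equation}\label{eff}
u'(t)=-u(t)+\Gamma(t)+O\big(\varepsilon^2+e^{-\gamma(t-t_0)/2}\big).
\end{equation}
Lemma \ref{mult}, applied to $(1+\ii\delta)\chi(m)=1$, shows that
$\chi(m(t))=[\chi(m)](t)+o(1)$. Applying it again, we find
\[
\Gamma(t)=\Big[F^2\,\Big|1-\frac{\ii\varepsilon}2P\chi(m)\Big|^2\re\chi(m)\Big](t)
+o(1)=[G_P(m)](t)+O(\varepsilon^2).
\]
We integrate \eqref{eff} over $[k\tau,(k+1)\tau]$, where $k\tau\geq t_0$. This
bounds the left side of \eqref{ra}, with $u$ in place of $\bar u$, by
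$C(\tau^2+\tau\varepsilon^2+1/\gamma)=O(\tau\varepsilon^2)$. The operators $u$,
$\bar u$ and $D$ are diagonal in the same basis, and
\[
|\bar u-u|=D/\alpha,\qquad|G_P(P\bar u)-G_P(Pu)|\leq C(P+P^2)D/\alpha .
\]
By positivity and \eqref{apriori}, replacing $u$ by $\bar u$ costs
$O(\alpha)=O(\tau\varepsilon^2)$. Since $\eta=c_1\varepsilon$, this proves
\eqref{ra} for small $\varepsilon$. The left side of \eqref{rc} is
$O(\alpha+\tau)$, so \eqref{rc} holds too.

\textit{Range of $u$.} We have $\Gamma(t)=f(m(t))+O(\varepsilon)$ and
$f\leq a<1.55$. By \eqref{eff}, $u(t)\leq1.6$ for $t\geq t_0+C$. For these
times, let $\underline u(t)\geq0$ be the least eigenvalue of the operators
$u_x(t)$. As $f$ increases on $[0,1.6]$, we have
$f(m_x(t))\geq f(\underline u(t))$. Moreover $f(v)-v$ has a positive minimum on
$[0,1]$. By \eqref{eff}, $\underline u$ therefore grows at a fixed positive rate
while it is below $1$, up to a total error $O(1/\gamma)$. Enlarging $C$, we get
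$0.9\leq u(t)\leq1.6$ for $t\geq t_0+C$. In the prepared case the same argument
gives these bounds from time $0$. We choose $N_0$ with
$N_0\tau\geq2+\log(1/\alpha)+C$. The left side of \eqref{rb} is then at most
$0.35+\alpha$.

\textit{Perturbation.} The three inequalities have been proved with a margin
which does not depend on $z$. If the parameters move by at most $\theta$, then
$\tL A$ changes by at most $C\theta\|\ell(A)\|_1$, since each term of $\tL$
vanishes on the operators which act trivially on its support. The observables in
\eqref{ra}--\eqref{rc} satisfy $\|\ell(\cdot)\|_1\leq C/\alpha$. By Duhamel's
formula and Lemma \ref{mult}, their evolutions up to time $(N_0+1)\tau$ change
by at most $C'\theta$, with $C'$ independent of $z$. This provides $\mathcal U$.
\end{proof}

From now on $\varepsilon$ is fixed. We take it small enough for Propositions
\ref{barrier} and \ref{rate}, and such that
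\[
1.1<c_-,\qquad c_-+4\varepsilon<c_+<1.4 .
\]
The parameters lie in $\mathcal U$, which we may assume bounded. We associate
with the record the random field $m^k=P\xi^k/\alpha$.

\begin{defi}
For the record started from $\omega^\pm$, a point $(x,k)$ is a \textit{fault} if
one of the following holds:
\begin{itemize}
\item $|m^{k+1}_x-(1-\tau)m^k_x-\tau\T_P(m^k)_x|>\eta\tau$,
\item $m^k_x\notin I$,
\item $k=0$ and $|m^0_x-u^\pm|>0.1$.
\end{itemize}
\end{defi}

\begin{prop}\label{faults}
There is $c_2>0$ such that the following holds for $z$ large. Consider $n$
distinct points $(x,k)$ such that the sets $x+\N$ which correspond to the same
time $k$ are disjoint. The probability that all these points are faults is at
most $e^{-c_2zn}$.
\end{prop}

\begin{proof}
Let $\tilde G$ be obtained from $G_P$ by replacing $f$ and $h$ with polynomials,
chosen so that $|\tilde G-G_P|\leq\eta/4$ on fields with values in
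$[0,1/\alpha]$. A fault at $(x,k)$ implies one of at most six inequalities
$\pm\sum_{y\in x+\N}O_y>z\vartheta$, where $(O_y,\vartheta)$ is one of
\[
\Big(\frac{\xi^{k+1}_y-(1-\tau)\xi^k_y}\alpha-\tau\tilde G(m^k)_y,\
\frac{3\eta\tau}4\Big),\qquad
\Big(\frac{\xi^k_y}\alpha-1.25,\ 0.45\Big),\qquad
\Big(\frac{\xi^0_y}\alpha-u^\pm,\ 0.1\Big).
\]
The last pair occurs only for $k=0$.

Fix $k$. We add a second register at each site, and we copy the first register
into it at time $k\tau$. This is a product of one-site channels. Each $O_y$ then
becomes a diagonal observable at time $(k+1)\tau$. If $k\geq N_0$, let $\Phi$ be
the evolution from time $(k-N_0)\tau$ to time $(k+1)\tau$, including the copy.
If $k<N_0$, let $\Phi$ be the evolution from time $0$, including also the
preparation of $\omega^\pm$. In both cases $\Phi$ is a limit of circuits of
duration at most $(N_0+1)\tau$. By \eqref{ra} and \eqref{rb}, and because
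$\Phi(O_y)=0$ for the last pair,
\[
\|\Phi(O_y)\|\leq\vartheta-2\theta,\qquad\text{where }\theta=\eta\tau/8 .
\]

Suppose that $j$ of our points have time $k$. Choose one of the six inequalities
for each of them, and let $O$ be the sum of their left sides. Each $O_y$ is a
polynomial in the register variables, whose degree and sum of absolute
coefficients are bounded independently of $z$. Furthermore
$\ell_w(O_y)\leq C'(1+P+P^2)(y,w)$, with $C'$ independent of $z$, and each $y$
occurs at most once in $O$. So Lemma \ref{conc} applies, with $zj$ in place of
$n$ and a constant $K$ independent of $z$ and $j$. By Markov's inequality, the
$j$ points are all faults with probability at most
$(6e^{-2\lambda\theta z})^j$. For $k\geq N_0$, this bound holds conditionally on
the readings up to time $(k-N_0)\tau$.

At least $n/(N_0+1)$ of the points have times in the same class modulo $N_0+1$.
A fault at time $k$ is determined by $\xi^k$ and $\xi^{k+1}$. For the points of
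this class, the above bounds can thus be multiplied, by successive conditioning.
\end{proof}

\section{Bistability Theorem}

We give the arguments for the record started from $\omega^-$. We write
$\psi=\psi_-$ and $\pi=\pi_-$, and we call $(x,k)$ \textit{wrong} if
$m^k_x>c_-$. For $\omega^+$ one uses $\psi_+$ and $\pi_+$, calls $(x,k)$ wrong
if $m^k_x<c_+$, and reverses the inequalities and the shifts in the proof of
Lemma \ref{erode}.

Let $|x|$ be the least number of elements of $\N$ with sum $x$. Each statement
below involves finitely many sites. We take the torus so large that they can be
identified with sites of $\Z^d$.

Weak convergence is uniform over bounded, uniformly equicontinuous families of
functions. Hence $(H)$ and Proposition \ref{barrier} give, for $z$ large,
\begin{equation}\label{latt}
\T_P\big(\psi(\pi(\cdot)+t)\big)\leq\psi(\pi(\cdot)+t)-3\eta
\qquad\text{for all }t\in\R .
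\end{equation}
The same holds for $-\pi$, since $\N=-\N$. Let $\psi$ be locally constant
outside $[-t_1,t_1]$. We fix an integer $N$ such that the shift
$t_2=(2t_1+1)/N$ changes $\psi$ by at most $\eta\tau$. A point $(x,k)$ is a
\textit{source} if there is a fault $(y,j)$ with $|y-x|\leq2N$ and
$k-N\leq j\leq k$.

\begin{lem}\label{erode}
Suppose that $(x,k)$ is wrong and is not a source. Then $k\geq N$, and for each
sign there is a wrong point $(y,k-N)$ with $|y-x|\leq2N$ and
$\pm\pi(y-x)\geq1$.
\end{lem}

\begin{proof}
Suppose that, at time $j$ and within distance $2$ of a site $y$, there is no
fault and $m^j\leq\psi(\pi(\cdot)+t)$. Since $\T_P$ preserves order on
$I$-valued fields, \eqref{latt} gives
\begin{equation}\label{step}
m^{j+1}_y\leq\psi(\pi(y)+t)-2\eta\tau\leq\psi(\pi(y)+t-t_2).
\end{equation}
If $k<N$, then $m^0\leq1.1\leq\psi(\pi(\cdot-x)-t_1)$ on the ball of radius $2N$
around $x$. Iterating \eqref{step} yields $m^k_x\leq c_-$, which is excluded.

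So $k\geq N$. Suppose that no site $y$ of this ball with $\pi(y-x)\leq-1$ is
wrong at time $k-N$. Then $m^{k-N}\leq\psi(\pi(\cdot-x)+1+t_1)$ on the ball.
After $N$ iterations of \eqref{step} we obtain $m^k_x\leq\psi(-t_1)=c_-$, which
is again excluded. For the other sign, we replace $\pi$ with $-\pi$.
\end{proof}

Lemma \ref{erode} is an eroder property in the sense of Toom \cite{Toom}. We
deduce stability by a multiscale argument in the spirit of \cite{GR,BrG}. We
give it in full, since the bounds must be uniform in the dimension.

\begin{prop}\label{stable}
For $z$ large, every $k_*\geq0$ and every sufficiently large torus, the
probability that $(0,k_*)$ is wrong is at most $\alpha\varepsilon$.
\end{prop}

\begin{proof}
We only consider the points $(x,k_*-jN)$ with $0\leq j\leq k_*/N$ and
$|x|\leq2Nj$. The distance between $(x,k)$ and $(x',k')$ is
$\max\big(|k-k'|/N,\,|x-x'|/2N\big)$. We say that $(x',k')$ is at \textit{depth}
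$t$ below $(x,k)$ if $k'=k-tN$ and $|x-x'|\leq2Nt$; their distance is then $t$.
We regard $\pi$ as a function of the points. It is $B'$-Lipschitz, with
$B'=2NB$. Put
\[
K=30B',\qquad L_0=1,\qquad L_{n+1}=2^{n+2}(1+B')(K+14)L_n,\qquad
v_n=\tfrac12+2^{-n-1}.
\]
A point is \textit{$0$-bad} if it is a source. It is \textit{$(n+1)$-bad} if,
within distance $3L_{n+1}$ of it, there are two $n$-bad points more than $10L_n$
apart. It is \textit{$n$-clear} if, for every $j<n$, there is no $j$-bad point
within distance $KL_j$ of it.

\textit{Claim.} Let $p$ be wrong, $n$-clear and not $n$-bad. For each sign,
there is a wrong $n$-clear point $p'$, at a depth $t\in[L_n,2L_n]$ below $p$,
such that $\pm(\pi(p')-\pi(p))\geq v_nt$.

We call this a $\pm$ step of level $n$. For $n=0$ the claim is Lemma
\ref{erode}. Assume it for $n$, and let $p$ be wrong, $(n+1)$-clear and not
$(n+1)$-bad. The $n$-bad points within distance $3L_{n+1}$ of $p$ form a set $S$
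of diameter at most $10L_n$, at distance more than $KL_n$ from $p$. By symmetry
we treat the sign $+$.

Starting from $p$, we make $+$ steps of level $n$, until the depth exceeds
$2L_{n+1}$ or we meet a point $p_1\in S$. In the second case, we go back to the
last point $p_0$ of the chain whose distance to $p_1$ is at least $KL_n$. This
distance is less than $(K+2)L_n$. We have
$\pi(p_1)-\pi(p_0)\geq KL_n/2>10B'L_n$, so that $\pi>\pi(p_0)$ on $S$. We can
therefore make $-$ steps from $p_0$ without meeting $S$. We do so until the
depth exceeds that of $p_1$ by more than $10L_n$, which uses a depth of at most
$(K+14)L_n$. We then resume the $+$ steps, which can no longer meet $S$.

In both cases we obtain a chain of wrong $n$-clear points which passes the depth
$2L_{n+1}$ and stays within distance $3L_{n+1}$ of $p$. The depths of its points
within distance $KL_n$ of $S$ lie in an interval of length $(2K+10)L_n$. So the
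chain contains a point $p'$, at a depth $t\in[L_{n+1},2L_{n+1}]$, which is
farther than $KL_n$ from $S$. This point is $(n+1)$-clear, and
\[
\pi(p')-\pi(p)\geq v_nt-(1+B')(K+14)L_n\geq v_{n+1}t .
\]
The claim is proved.

Depths are bounded by $k_*/N$. Consequently, if $(0,k_*)$ is wrong, there is for
some $n$ an $n$-bad point within distance $KL_n$ of it. By induction, an $n$-bad
point comes with $2^n$ sources, within distance $4L_n$ of it and at mutual
distances at least $4$. We choose a fault for each source. These $2^n$ faults
satisfy the hypothesis of Proposition \ref{faults}.

It remains to count their possible positions. Since $\Z^d$ is commutative, at
most $\binom{L+z}z$ sites satisfy $|x|\leq L$, and
\[
\log\binom{L+z}z\leq\min\big(z\log(L+1),\,L\log(z+1)\big).
\]
A ball of radius $3L_j$ contains at most $S_j=(6L_j+1)\binom{6NL_j+z}z$ points.
Let $A_n$ bound the number of possible families of faults for a given $n$-bad
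point. We may take $A_0=(N+1)\binom{2N+z}z$ and $A_{n+1}=S_{n+1}^2A_n^2$. Hence
\[
\log(S_{n+1}A_n)\leq2^n\Sigma,\qquad
\Sigma=\log A_0+2\sum_{j\geq1}2^{-j}\log S_j .
\]
For each $j$, $z^{-1}\log S_j\to0$ as $z\to\infty$. Moreover
$z^{-1}\log S_j=O(j^2)$ uniformly in $z$. So $\Sigma=o(z)$ by dominated
convergence. The probability that $(0,k_*)$ is wrong is thus at most
$\sum_{n\geq0}\exp\big(-2^n(c_2z-\Sigma)\big)$. This bound does not depend on
$k_*$, and it tends to $0$.
\end{proof}

We arrive at the main result of the article.

\begin{thm}\label{main}
Assume $(H)$. There are a nonempty open set
$\mathcal U\subset\R^4\times(0,\infty)$, two translation invariant product
states $\omega^\pm$, and numbers $t_*$ and $\varrho_-<\varrho_+$, all depending
only on $J_\pm$, with the following property. For $z$ large and all
$(\Omega,\Delta,V,g,\kappa)\in\mathcal U$, the evolution on $\Z^d$ satisfies
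\[
\omega^-_t(n_x)\leq\varrho_-<\varrho_+\leq\omega^+_t(n_x)
\qquad\text{for all }t\geq t_*\text{ and }x\in\Z^d .
\]
In particular, there are at least two translation invariant stationary states,
with densities at most $\varrho_-$ and at least $\varrho_+$.
\end{thm}

\noindent\textbf{Remark:} The perturbation step of Proposition \ref{rate} also
applies to any small translation invariant one-site Lindblad term, and to any
translation invariant two-body terms of norm at most $\theta P(x,y)$ with
$\theta$ small. The rest of the proof is unchanged. Bistability therefore
persists under these perturbations, for instance at a small positive temperature
of the bath.

\begin{proof}
Put $t_*=N_0\tau$, $\varrho_-=\alpha(c_-+2\varepsilon)$ and
$\varrho_+=\alpha(c_+-2\varepsilon)$. Let $t\in[k\tau,(k+1)\tau]$ with
$k\geq N_0$, and start from $\omega^-$ on a large torus. Since
$0\leq m^k_0\leq1/\alpha$, translation invariance and Proposition \ref{stable}
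give
\[
\E(\xi^k_0)/\alpha=\E(m^k_0)\leq c_-+\varepsilon .
\]
We evaluate \eqref{rc}, in the arbitrary case, in the state reached at time
$(k-N_0)\tau$. This gives $\omega^-_t(n_0)\leq\varrho_-$. In the same way
$\omega^+_t(n_0)\geq\varrho_+$. For fixed $t$, both bounds pass to the infinite
volume limit.

Finally, every weak$^*$ limit point of $\frac1T\int_0^T\omega^\pm_t\der t$, as
$T\to\infty$, is stationary and translation invariant, and satisfies the
corresponding bound.
\end{proof}

\section{Examples}

We check $(H)$ for two families of couplings which have all the symmetries of
$\Z^d$. Let $Y_1,Y_2$ be independent and uniform on $[-1,1]$. Let $J_-$ be the
density of $Y_1+2Y_2$, and $J_+$ the density of $Y_1+Y_2$. Their graphs are a
trapezoid and a triangle, so that both are kernels. We have
\[
\kur(J_-)=\frac{91/15}{(5/3)^2}=\frac{273}{125}
\ <\ \frac{12}5=\frac{16/15}{(2/3)^2}=\kur(J_+).
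\]
Let $\mathcal U$ be the open set given by Theorem \ref{main} for this pair.

\begin{enumerate}
\item \textit{Boxes.} Let $d\geq2$ and $\N=\{-R,\dots,R\}^d\setminus\{0\}$.
Condition $(H)$ holds as $R\to\infty$, with $B=3$ and
\[
\pi_-(x)=\frac{x_1+2x_2}R,\qquad\pi_+(x)=\frac{x_1+x_2}R .
\]
Hence, \textit{in every dimension $d\geq2$ and for every sufficiently large
finite range $R$, the model has at least two stationary states throughout
$\mathcal U$.} In the plane, the low density phase advances across interfaces
with normal $(1,2)$, and the high density phase across those with normal
$(1,1)$.

\item \textit{Nearest neighbours.} Let $\N=\{\pm e_1,\dots,\pm e_d\}$. Let
$w^\pm_i$ be the quantile of order $i/(d+1)$ of $J_\pm$, and let
\[
\pi_\pm(x)=\sum_{i=1}^dw^\pm_ix_i .
\]
The empirical law of the numbers $w^\pm_i$ converges to $J_\pm$, which is even.
So $(H)$ holds as $d\to\infty$, with $B=3$. Hence \textit{the nearest neighbour
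model on $\Z^d$ has at least two stationary states throughout $\mathcal U$, for
every sufficiently large $d$.}
\end{enumerate}

\noindent\textbf{Remark:} The proof does not cover nearest neighbours in
dimensions two and three, nor the model without dephasing. It also uses
$g\neq0$: the dependence on the kernel in Lemma \ref{kurt} enters only through
the exchange term. There is thus no conflict with the first-order line predicted
in \cite{Wei,KW} for the pure Ising model.

\end{document}
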